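# The Exact Energy Efficiency of Massive Random Access in Large MIMO Rayleigh Fading Channels with Finite Blocklength and Receiver CSI

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the minimum energy-per-bit of massive random access, over all codes and decoders, for a base station with $L\to\infty$ antennas that knows the quasi-static Rayleigh fading coefficients. Each active user sends a fixed number $J$ of bits under a per-user error constraint. The blocklength $n$ is arbitrary, either fixed or growing, and there are $K=\mu nL$ users. We prove that every code performs as it would on a single-user Gaussian channel whose noise matrix minimizes an explicit potential, uniformly in the code and in $n$. This gives matching achievability and converse bounds at every payload and density $\mu$. When $n\to\infty$, the optimum is approached by a decoder whose running time is linear in the size of the channel matrix. When all users are active and $2n\ge 2^J-1$, the minimum received energy at low density is exactly $s/(1-\mu m(s))$. Here $s$ is the single-user minimum and $m(s)$ is the minimum mean-square error of the simplex code. We also find the exact exponential growth rate of the energy at high density, which exceeds the rate given by Fano's inequality.

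## I. Introduction

An uplink for machine-type devices must carry a few bits from each of very many sporadically active users, within a short block and on a small energy budget. The basic question is how much energy a bit costs when the number of users is proportional to the number of signal dimensions. With finite payload and energy, a user's error probability cannot vanish, and it depends on the geometry of all the codebooks at once. This paper answers the question for a base station (BS) with many antennas and channel state information at the receiver (CSIR).

### A. Previous work

Chen, Chen, and Guo [1] introduced multiple-access channels in which the number of users grows with the blocklength. Polyanskiy [2] formulated the finite-payload problem under the per-user probability of error (PUPE) criterion. Bounds on the tradeoff between energy and density were given for the Gaussian channel in [3] and for single-antenna fading in [4]. They show that the required energy is almost constant below a critical density, an effect called almost perfect cancellation of multi-user interference (MUI). Spatial coupling and approximate message passing (AMP) have since improved the achievability side [5]–[8]. The converses used in these works for general codes rest on Fano's inequality or on a single-user bound, and they do not meet the achievability bounds.

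Gao, Wu, Shao, Yang, and Poor [9] studied the multiple-antenna channel considered here, and [10] treats its unsourced version without CSI. With CSIR, the bounds of [9] differ by up to about 2.5 dB in the reported examples. Their scaling law [9, Th. 5] identifies $nL$ as the order of the number of users that can be served with bounded received energy. The tradeoff itself remained undetermined.

For $n=1$ and a fixed i.i.d. input law, the channel is randomly spread CDMA. Its optimal performance was predicted by the replica method [11], [12], and the prediction was proved in [13]–[16]. Matrix-valued formulas for i.i.d. inputs of fixed dimension appear in [17], and as a replica prediction in [18]. A converse for all codes needs more: the codebooks may all differ, they may overlap in any pattern, and their dimension may be much larger than $L$.

### B. Our contributions

*Exact tradeoff:* Theorem 2 gives the optimal error probability of an arbitrary code. Theorem 3 and Corollary 4 then give the minimum error probability and the minimum energy-per-bit. To our knowledge, this is the first many-user channel for which the finite-payload tradeoff over all codes is determined at every density.

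*Complexity:* Theorem 6 shows that linear-time decoding loses nothing when $n$ is large.

*Explicit solutions:* Theorem 7 gives the exact cost of MUI at low density. Theorem 8 gives the exact energy exponent at high density.

The potential we use is the replica-symmetric potential of [11], [12], [18]. The upper bound on mutual information is an interpolation in the spirit of [13]. The lower bound follows the cavity scheme of [19], and averaging over the number of measurements is an idea of [14]. The main new step is to combine Stam's inequality with a random Fisher information matrix. This avoids proving that an $n\times n$ order parameter concentrates, and so makes the argument independent of $n$. Lemma 1 adapts monotone comparative statics [20] to matrices. The coupling argument adapts [21], [22]. Theorem 7 uses the recent resolution of the weak simplex conjecture [23], [24].

Section II describes the model, Section III states the general results, and Section IV evaluates them. Section V concludes. The longer proofs are in the appendices.

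*Notation:* We write $[k]=\{1,\dots,k\}$, $\mathbf I$ for an identity matrix, $\mathbf 1$ for the all-ones vector, and $\preceq$ for the positive semidefinite order. A standard Gaussian array has i.i.d. $\mathcal{CN}(0,1)$ entries. The real standard normal distribution function is $\Phi$, and $h_2$ is the binary entropy in bits. Mutual information is in nats, and $\operatorname{mmse}(a|\mathcal G)=\mathbb E\|a-\mathbb E[a|\mathcal G]\|^2$.

## II. System Model

There are $K$ single-antenna users and $L$ BS antennas. The BS receives

$$Y=\sum_{k=1}^K x_k(W_k)\,h_k^T+Z\in\mathbb C^{n\times L}. \tag{1}$$

The fading matrix $H=[h_1,\dots,h_K]^T$ and the noise $Z$ are independent and standard Gaussian. The BS knows $H$ and the users do not.

The messages are i.i.d. and independent of $(H,Z)$. With probability $p_a\in(0,1]$, user $k$ is active and $W_k$ is uniform on $[M]$, where $M=2^J\ge2$. Otherwise $W_k=0$ and $x_k(0)=0$. Let $\mathcal W$ be the support of $W_k$, and fix a function $\operatorname{loss}:\mathcal W^2\to[0,1]$.

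**Definition 1 (Massive random access code with CSIR).** A code consists of codebooks $x_k:\mathcal W\to\mathbb C^n$ with $\|x_k(w)\|^2\le nP$, and a decoder that maps $(Y,H)$ to $(\hat W_1,\dots,\hat W_K)$. Its per-user error is

$$P_e=\frac1K\sum_{k=1}^K\mathbb E\operatorname{loss}(W_k,\hat W_k).$$

With $p_a=1$ and the 0–1 loss, $P_e$ is the PUPE, and this is the setting of [9, Th. 5]. Other losses give weighted sums of misdetection and false-alarm probabilities.

Let $P_e^*$ be the infimum of $P_e$ over all codes. Let $E_b^*(\epsilon)$ be the infimum of the energy-per-bit $E_b=nP/J$ over codes with $P_e\le\epsilon$. The user density and the received energy are

$$\mu=\frac K{nL},\qquad E=nLP=LJE_b .$$

We work with the rescaled codebooks $c_k=\sqrt L\,x_k$. They lie in the compact set $\mathcal C_n(E)$ of codebooks whose codewords have squared norm at most $E$.

## III. Main Results

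### A. The potential of a code

For a codebook $c$ and an $n\times n$ matrix $\Theta\succeq0$, consider the single-user channel

$$y=\Theta^{1/2}c(W)+z,\qquad z\sim\mathcal{CN}(0,\mathbf I). \tag{2}$$

Let $I_c(\Theta)$ be its mutual information and $e_c(\Theta)$ its minimum expected loss. Let $V_c(\Theta)=\mathbb E\operatorname{Cov}(c(W)|y)$.

An *ensemble* is a probability measure $\rho$ on $\mathcal C_n(E)$, and a subscript $\rho$ denotes the average over $c\sim\rho$. For $\Theta\succ0$, define the potential

$$F_{\rho,\mu}(\Theta)=\mu I_\rho(\Theta)+\frac1n\psi(\Theta),\qquad \psi(\Theta)=\operatorname{tr}\Theta-\ln\det\Theta-n. \tag{3}$$

The *gap* of $\Theta$ is $F_{\rho,\mu}(\Theta)-\min F_{\rho,\mu}$.

**Lemma 1.**

1) *The potential attains its minimum, and every minimizer satisfies*
$$\Theta^{-1}=\mathbf I+\mu nV_\rho(\Theta). \tag{4}$$
*One minimizer, denoted $\Theta_{\rho,\mu}$, dominates all the others in the order $\preceq$.*

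2) *Let $0\le\mu'<\mu$. If $\Theta$ has gap $\delta$ for $F_{\rho,\mu}$ and $\Theta'$ has gap $\delta'$ for $F_{\rho,\mu'}$, then*
$$e_\rho(\Theta')\le e_\rho(\Theta)+\sqrt{\frac{\delta+\delta'}{2(\mu-\mu')}}. \tag{5}$$

*Proof:* See Appendix A. ∎

Define

$$r_\rho(\mu)=e_\rho(\Theta_{\rho,\mu}),\qquad \mathcal P_n(\mu,E)=\inf_\rho r_\rho(\mu),\qquad \mathcal P_\infty=\inf_n\mathcal P_n. \tag{6}$$

By (5), $r_\rho$ is nondecreasing. If we mix $\rho$ with the all-zero codebook, giving the latter weight $1-\mu'/\mu$, the potential of the mixture at density $\mu$ is $F_{\rho,\mu'}$. Hence

$$0\le\mathcal P_n(\mu,E)-\mathcal P_n(\mu',E)\le1-\mu'/\mu,\qquad \mu'<\mu. \tag{7}$$

### B. Achievability and converse bounds for an arbitrary code

**Theorem 2.** *Fix $M$, $p_a$, the loss, $E$, an interval $[\mu_-,\mu_+]\subset(0,\infty)$, and $\delta\in(0,1)$. There is $L_0$ such that the following holds for all $L\ge L_0$ and all $n,K$ with $\mu\in[\mu_-,\mu_+]$.*

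*Draw the codebooks independently from arbitrary ensembles $\rho_1,\dots,\rho_K$ on $\mathcal C_n(E)$ and reveal them to the BS. Put $\rho=\frac1K\sum_k\rho_k$. The optimal decoder satisfies*

$$r_\rho\big((1-\delta)\mu\big)-\delta\le P_e\le r_\rho\big((1+\delta)\mu\big)+\delta. \tag{8}$$

*Moreover,*

$$\Big|\frac1{nL}I(W_1,\dots,W_K;Y\,|\,H,c_1,\dots,c_K)-\min F_{\rho,\mu}\Big|\le\delta. \tag{9}$$

*Proof sketch:* An interpolation bounds the mutual information above by the minimum of the potential. We then build the system one antenna at a time, adding users and lowering the power as we go. Each step gains at least the potential evaluated at a Fisher information matrix, and that same matrix describes the channel seen by each user. Comparing the two bounds shows that this matrix has a small gap, so Lemma 1 applies. The full proof is in Appendix B. ∎

Deterministic codes correspond to point masses $\rho_k$. The slack in the density allows for jumps of $r_\rho$.

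### C. The minimum energy-per-bit

**Theorem 3.** *With the parameters and $L_0$ of Theorem 2, for all $L\ge L_0$ and all $n,K$ with $\mu\in[\mu_-,\mu_+]$,*

$$\big|P_e^*-\mathcal P_n(\mu,E)\big|\le2\delta. \tag{10}$$

*Proof:* For achievability, draw all codebooks from one ensemble $\rho$. Some realization does at least as well as the average, so (8) gives $P_e^*\le\mathcal P_n((1+\delta)\mu,E)+\delta$. For the converse, (8) shows that every deterministic code has $P_e\ge\mathcal P_n((1-\delta)\mu,E)-\delta$. Now apply (7). ∎

Define $E_n^*(\mu,\epsilon)=\inf\{E:\mathcal P_n(\mu,E)\le\epsilon\}$.

**Corollary 4.** *Let $L\to\infty$, $K/(nL)\to\mu\in(0,\infty)$, and $n\to\bar n\in\mathbb N\cup\{\infty\}$. At every continuity point $\epsilon$ of the monotone function $E^*_{\bar n}(\mu,\cdot)$,*

$$LJ\,E_b^*(\epsilon)\to E^*_{\bar n}(\mu,\epsilon).$$

*Proof:* For each fixed $E$, Theorem 3 and (7) give $P_e^*\to\mathcal P_{\bar n}(\mu,E)$. When $\bar n=\infty$, the upper bound in this limit comes from Theorem 6 below. Thus every $E<E^*_{\bar n}(\mu,\epsilon)$ is eventually infeasible. Every $E>E^*_{\bar n}(\mu,\epsilon')$ with $\epsilon'<\epsilon$ is eventually feasible. ∎

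The matrix in (3) can be replaced by a number of scalars that does not depend on $n$. Split $\mathbb C^n$ into at most $B$ orthogonal subspaces, called slots, of dimensions $\nu_bn$. Call $\rho$ a *$B$-slot ensemble* if it is invariant under unitary maps of each slot. The greatest minimizer inherits this invariance, so it equals a scalar $\theta_b$ on slot $b$.

Let $G_b$ be the real Gram matrix of the codewords projected on slot $b$. Let $\mathcal I(G)$ and $e(G)$ be the mutual information and minimum loss of a constellation with real Gram matrix $G$ in standard Gaussian noise. Then $r_\rho(\mu)=\mathbb E\,e(\sum_b\theta_bG_b)$, where $\theta$ is the greatest minimizer of

$$\mu\,\mathbb E\,\mathcal I\Big(\sum_b\theta_bG_b\Big)+\sum_b\nu_b(\theta_b-1-\ln\theta_b). \tag{11}$$

**Proposition 5.** *For every $n$, restricting (6) to $B$-slot ensembles increases $\mathcal P_n(\mu,E)$ by at most $2(\mu B)^{-1/3}$.*

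*Proof:* See Appendix A. ∎

### D. A linear-time scheme

**Theorem 6.** *Fix $E$ and $\delta>0$, and let $n,L\to\infty$ with $K/(nL)\to\mu\in(0,\infty)$. There are codes whose decoders use $O(KL)$ arithmetic operations and which satisfy*

$$\limsup P_e\le\mathcal P_\infty(\mu,E)+\delta.$$

*The implied constant does not depend on $n$, $K$, or $L$.*

*Proof sketch:* We couple a nearly optimal ensemble across time slots and decode by AMP. A telescoping sum shows that the worst state of the coupled system has a small gap. The full proof is in Appendix C. ∎

### E. Generalizations

Bounded path gains known to the BS can be absorbed into the codebooks, so Theorem 2 covers them. Also, reading $h_k/\sqrt L$ as a spreading sequence turns (1) into the complex version of the coded CDMA model of [7]. Theorem 3 gives the best performance in that model over all codebooks and decoders.

## IV. Explicit Results

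In this section $p_a=1$ and $P_e$ is the PUPE.

### A. Low user density

The regular simplex code with codeword energy $s$ has, in standard Gaussian noise, error probability

$$\varepsilon(s)=1-\int\Phi\Big(x+\sqrt{\tfrac{2sM}{M-1}}\Big)^{M-1}d\Phi(x).$$

Let $m(s)$ be the minimum mean-square error in estimating its codeword.

**Theorem 7.** *For every compact $S\subset(0,\infty)$ there is $\mu_0=\mu_0(M,S)>0$ such that, for $s\in S$, $0<\mu\le\mu_0$, and $(M-1)/2\le n\le\infty$,*

$$E_n^*\big(\mu,\varepsilon(s)\big)=\frac{s}{1-\mu\,m(s)}. \tag{12}$$

*Independently rotated simplex codes attain this value. For smaller $n$ it remains a lower bound.*

*Proof sketch:* Equation (4) assigns to each codebook a cost whose mean is at most $1/\mu$. We show that the simplex minimizes error plus a suitable multiple of this cost. The full proof is in Appendix D. ∎

Using the decoded codeword as an estimate shows that $0<m(s)\le4s\,\varepsilon(s)$. Thus MUI cancellation is never perfect in this channel. At low density, however, the relative penalty is at most about $4\mu s\,\varepsilon(s)$, which is consistent with the nearly constant energy observed in [9].

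For one-bit messages, $s=\Phi^{-1}(\epsilon)^2/2$ and $m(s)=s\big(1-\int\tanh(2s+\sqrt{2s}\,x)\,d\Phi(x)\big)$.

### B. High user density

**Theorem 8.** *For $0<\epsilon<1-1/M$, uniformly in $1\le n\le\infty$,*

$$\lim_{\mu\to\infty}\frac{\log_2E_n^*(\mu,\epsilon)}{\mu}=\Big(1-\frac{M\epsilon}{M-1}\Big)J. \tag{13}$$

*Proof:* See Appendix E. ∎

The Fano converse [9, Th. 4] gives the strictly smaller exponent $(1-\epsilon)J-h_2(\epsilon)$. Its gap to the optimum, in decibels, therefore grows linearly with the density.

## V. Conclusion

With CSIR and a large array, finite-payload massive random access reduces exactly to the single-user problem (6), at every blocklength. For long blocks the optimum is approached in linear time. With all users active, we evaluated it in closed form at low density and found its exponent at high density.

The results are asymptotic in $L$ with the payload fixed, and we have not obtained numerically useful values of $L_0$ or $\mu_0$. The proof relies on many known, independent fading coefficients per user. It does not cover a single antenna or a receiver without CSI.

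## Appendix A: Proofs of Lemma 1 and Proposition 5

### A. Preliminaries

Let $g$ be standard Gaussian and independent of a square-integrable vector $a$ and of side information $\mathcal G$. The I-MMSE relation [25] states that the derivative of $I(a;\sqrt t\,a+g|\mathcal G)$ in $t$ is $\operatorname{mmse}(a|\mathcal G,\sqrt t\,a+g)$. This derivative is nonincreasing, so

$$t\operatorname{mmse}(a|\mathcal G,\sqrt t\,a+g)\le I(a;\sqrt t\,a+g|\mathcal G)\le t\operatorname{mmse}(a|\mathcal G). \tag{14}$$

Two outputs of (2) with matrices $\Theta,A\succeq0$ and independent noises are equivalent to one output with matrix $\Theta+A$. Hence $V_\rho$ and $e_\rho$ are nonincreasing, and

$$I_\rho(\Theta+A)-I_\rho(\Theta)=\int_0^1\operatorname{tr}\big[AV_\rho(\Theta+tA)\big]dt\le E\|A\|. \tag{15}$$

In particular, $\nabla I_\rho=V_\rho$, and the increment (15) is nonincreasing in $\Theta$.

Call the two outputs $y$ and $y'$. For a fixed codebook, the increment equals $D(P_{Wyy'}\|P_{Wy}P_{y'|y})$. Under the second law, $y'$ does not help the decoder. The inequalities of Pinsker and Jensen therefore give

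$$0\le e_\rho(\Theta)-e_\rho(\Theta+A)\le\sqrt{\big(I_\rho(\Theta+A)-I_\rho(\Theta)\big)/2}. \tag{16}$$

We also use two continuity facts.

**(C1)** Suppose two joint laws of a message and an observation are within $\eta$ in total variation. Their minimum losses differ by at most $\eta$. Their conditional entropies differ by at most $2\eta\ln|\mathcal W|+(1+\eta)h_2(\frac\eta{1+\eta})\ln2$. This is [26, Lemma 2], extended to general observations by quantization.

**(C2)** $I_c(\Theta)$ and $e_c(\Theta)$ are continuous functions, not depending on $n$, of the squared distances $v^H\Theta v$ with $v=c(w)-c(w')$. Indeed, these distances determine the constellation up to a real isometry. The square root of the centered Gram matrix realizes it continuously in $\mathbb R^{|\mathcal W|}$, and (C1) applies.

### B. Proof of Lemma 1

The function $I_\rho$ is bounded and continuous, and $\psi$ has compact sublevel sets. So the minimizers form a nonempty compact set. Setting the gradient to zero gives (4).

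Given $\Theta,\Theta'\succ0$, write $\Theta=TT^H$ and $\Theta'=TDT^H$ with $D$ diagonal. Define

$$\Theta_\vee=T\max(D,\mathbf I)T^H,\qquad\Theta_\wedge=T\min(D,\mathbf I)T^H.$$

Both $\Theta$ and $\Theta'$ lie between $\Theta_\wedge$ and $\Theta_\vee$. The new pair has the same sum and the same product of determinants as the old pair. Together with the monotonicity of the increment (15), this gives

$$\psi(\Theta_\vee)+\psi(\Theta_\wedge)=\psi(\Theta)+\psi(\Theta'),\qquad I_\rho(\Theta_\vee)-I_\rho(\Theta')\le I_\rho(\Theta)-I_\rho(\Theta_\wedge). \tag{17}$$

If $\Theta$ and $\Theta'$ both minimize $F_{\rho,\mu}$, then by (17) so does $\Theta_\vee$. If $\Theta$ has the largest determinant among minimizers, this forces $\Theta_\vee=\Theta$, and so $\Theta'\preceq\Theta$.

For part 2, add the inequalities $F_{\rho,\mu}(\Theta)\le F_{\rho,\mu}(\Theta_\wedge)+\delta$ and $F_{\rho,\mu'}(\Theta')\le F_{\rho,\mu'}(\Theta_\vee)+\delta'$. By (17),

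$$(\mu-\mu')\big[I_\rho(\Theta)-I_\rho(\Theta_\wedge)\big]\le\delta+\delta'.$$

Since $e_\rho(\Theta')\le e_\rho(\Theta_\wedge)$, (16) yields (5). ∎

### C. Proof of Proposition 5

Let $\Theta=\Theta_{\rho,\mu}\preceq\mathbf I$. Round its eigenvalues up to multiples of $1/B$ to obtain $\Theta'$, and take the eigenspaces of $\Theta'$ as slots. Let $\rho'$ be the law of $U(\Theta\Theta'^{-1})^{1/2}c$, where $c\sim\rho$ and $U$ acts by independent Haar unitaries on the slots. This is a $B$-slot ensemble on $\mathcal C_n(E)$, and $e_{\rho'}(\Theta')=r_\rho(\mu)$.

If $D\succ0$ is scalar on each slot, then $I_{\rho'}(D\Theta')=I_\rho(D\Theta)$. Hence

$$F_{\rho',\mu}(D\Theta')-F_{\rho',\mu}(\Theta')=F_{\rho,\mu}(D\Theta)-F_{\rho,\mu}(\Theta)+\tfrac1n\operatorname{tr}\big[(D-\mathbf I)(\Theta'-\Theta)\big]\ge-\tfrac1B.$$

Some minimizer of $F_{\rho',\mu}$ has the form $D\Theta'$, so $\Theta'$ has gap at most $1/B$.

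We may assume $\alpha=(\mu B)^{-1/3}<1$. By (5), $r_{\rho'}((1-\alpha)\mu)\le r_\rho(\mu)+\alpha$. Mixing in the zero codebook with weight $\alpha$, as in (7), costs at most another $\alpha$. ∎

## Appendix B: Proof of Theorem 2

Constants $C$ and terms $o(1)$, as $L\to\infty$, are uniform in $n$, $K$, and the ensembles.

### A. A family of channels

Introduce $2K$ users, with $\rho_{K+k}=\rho_k$. For $\tau\in[0,2]$, let $b_k\in\{0,1\}$ be independent presence indicators. Their mean is $\min(\tau,1)$ for $k\le K$ and $\max(\tau-1,0)$ for $k>K$.

The channel $q=(l,\tau,\gamma)$ has $l$ antennas and output

$$Y=\sqrt\gamma\,S+Z,\qquad S=\sum_kb_kc_k(W_k)h_k^T .$$

The original channel is $(L,1,1/L)$. Let $\mathcal F_l$ consist of all $b_k$ and $c_k$ together with the outputs and fading coefficients of the first $l$ antennas. Let $\mathbf W$ be the vector of messages, and put $f(q)=I(\mathbf W;\mathcal F_l)$.

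Let $i_k(q)$ and $e_k(q)$ be the information $I(W_k;\mathcal F_l)$ and the minimum loss of user $k$ when $b_k$ is set to 1. A receiver can discard antennas, add noise, and simulate extra users. Hence $i_k$ is nondecreasing in $l$ and $\gamma$ and nonincreasing in $\tau$, and $e_k$ behaves oppositely.

Let $z_i$ be the noise at antenna $i$, and define

$$\hat z_i=\mathbb E[z_i|\mathcal F_l],\qquad \hat\Theta=\frac1l\sum_{i\le l}\hat z_i\hat z_i^H,\qquad\bar\Theta_l=\mathbb E\hat\Theta,$$

$$\hat z^+=\mathbb E[z_{l+1}|\mathcal F_{l+1}],\qquad\Theta_q=\mathbb E[\hat z^+\hat z^{+H}|\mathcal F_l].$$

Exchangeability of the antennas and Jensen's inequality give $\bar\Theta_l\preceq\bar\Theta_{l+1}=\mathbb E\Theta_q$ and $\Theta_q\preceq\mathbf I$.

### B. An upper bound on the mutual information

**Lemma 9.** *For $0\prec\Theta\preceq\mathbf I$ and $u>0$,*

$$f(l,\tau,u/l)\le\tau KI_\rho(u\Theta)+l\psi(\Theta)+2\tau KuE/\sqrt l.$$

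*Proof:* Put $\gamma=u/l$. Give the receiver $i$ antennas and, for each present user, a private output of (2) with matrix $j\gamma\Theta$. Let $g(i,j)$ be the resulting information about $\mathbf W$, and let $\hat c_k$ be the posterior mean of $c_k(W_k)$. Define

$$A_{ij}=\gamma\sum_k\mathbb E\big[b_k(c_k(W_k)-\hat c_k)(c_k(W_k)-\hat c_k)^H\big],\qquad v_{ij}=\operatorname{tr}\Theta A_{ij}.$$

Then $0\le v_{ij}\le v:=\gamma\tau KE$.

The fading coefficients of a new antenna are independent of everything else. The error in predicting its output therefore has second-moment matrix $\mathbf I+A_{ij}$. The Gaussian maximum-entropy bound and the inequality $\ln\det X\le\operatorname{tr}X-n$ give

$$g(i+1,j)-g(i,j)\le\ln\det(\mathbf I+A_{ij})\le v_{ij}+\psi(\Theta).$$

By (14), $v_{i,j+1}\le g(i,j+1)-g(i,j)\le v$. Thus

$$g(i+1,j)\le g(i,j+1)+\psi(\Theta)+v_{ij}-v_{i,j+1}.$$

Iterating, for every integer $a\ge0$ we get

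$$g(l,0)\le g(l,a)\le g(0,l)+av+l\psi(\Theta)+\sum_{i=0}^{l-1}(v_{i,a+l-1-i}-v_{i,a+l-i}).$$

Average over $0\le a<\lceil\sqrt l\rceil$. For each $i$ the differences telescope in $a$, so the last sum contributes at most $v\sqrt l$. Also $av\le v\sqrt l$ and $g(0,l)=\tau KI_\rho(u\Theta)$. ∎

### C. Three increments

*Adding an antenna.* Condition on $\mathcal F_l$ and on the fading coefficients of antenna $l+1$. Its output $y$ is then a finite Gaussian mixture, and the real gradient of its log-density is $-2\hat z^+$. Let $A\succ0$ be the conditional mean of $\hat z^+\hat z^{+H}$.

Stam's inequality [27] states that a density $p$ on $\mathbb R^{d}$ has entropy at least $\frac d2\ln\big(2\pi \mathrm e\, d/\mathbb E\|\nabla\ln p\|^2\big)$. Applied to $A^{1/2}y$ with $d=2n$, it shows that the entropy of $y$ is at least $n\ln(\pi\mathrm e)-\ln\det A$. Subtract the noise entropy, and use the convexity of $-\ln\det$ to average over the new fading coefficients. This gives

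$$f(l+1,\tau,\gamma)-f(q)\ge-\mathbb E\ln\det\Theta_q. \tag{18}$$

*Changing the power.* By the I-MMSE relation, $f$ is concave in $\gamma$, and

$$\gamma\,\partial_\gamma f(q)=\operatorname{mmse}(Z|\mathcal F_l)=l(n-\operatorname{tr}\bar\Theta_l). \tag{19}$$

*Adding users.* Revealing $W_k$ lets the receiver subtract user $k$. By the chain rule, changing $b_k$ from 0 to 1 therefore increases $f$ by $i_k$. Since $f$ is affine in each presence probability,

$$\partial_\tau f=\sum_{k\le K}i_k\quad(\tau<1),\qquad\partial_\tau f=\sum_{k>K}i_k\quad(\tau>1). \tag{20}$$

### D. The channel seen by one user

Put $s=\gamma l$ and

$$\operatorname{err}(q)=\frac{\operatorname{tr}(\bar\Theta_{l+1}-\bar\Theta_l)}n+\frac1K\sum_{k=1}^{2K}\Big(\big|i_k(q)-\mathbb EI_{\rho_k}(s\Theta_q)\big|+\big|e_k(q)-\mathbb Ee_{\rho_k}(s\Theta_q)\big|\Big).$$

This quantity is bounded by a constant.

**Lemma 10.** *Fix $\eta\in(0,1/4)$. The mean of $\operatorname{err}(l,\tau,\gamma)$ over integers $l\in[\eta L,2L]$ and over $L\gamma\in[\eta,2/\eta]$ is $o(1)$, uniformly in $\tau$.*

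*Proof:* Constants may now depend on $\eta$. Fix a user $k$ and a deterministic vector $v$ with $\|v\|^2\le4E$. Call a nonnegative function of $(l,\gamma)$ *small* if its mean is $o(1)$, uniformly in $\tau,k,v$. Square roots of small functions are small. The trace term in $\operatorname{err}$ is small because it telescopes in $l$.

Put $a=\sqrt\gamma\,Z^Hv$, so that $\mathbb E\|a\|^2\le C$. Let $g_0$ be an independent standard Gaussian vector.

*Step 1: A noisy observation of $a$ is nearly useless.* Let

$$\Delta(t)=\operatorname{mmse}(a|\mathcal F_l)-\operatorname{mmse}(a|\mathcal F_l,\sqrt t\,a+g_0).$$

The function $\phi(\gamma)=\operatorname{mmse}(S^Hv|\mathcal F_l)$ is nonincreasing and at most $l\|v\|^2/\gamma$.

Since $a=\sqrt\gamma\,Y^Hv-\gamma S^Hv$, the extra observation is equivalent to $\sqrt t\,\gamma S^Hv-g_0$. This can be simulated from a second observation of $S$ at signal-to-noise ratio $t\gamma^2\|v\|^2\le\kappa:=Ct/L^2$. Therefore

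$$\Delta(t)\le\gamma^2[\phi(\gamma)-\phi(\gamma+\kappa)].$$

The integral of the bracket over $\gamma$ is at most $\kappa\,\phi(\eta/L)\le Ct$. The range of $\gamma$ has length of order $1/L$, and $\gamma^2\le C/L^2$. So the mean of $\Delta(t)$ is at most $Ct/L$. The same proof applies with $b_k$ set to 0 or to 1.

*Step 2: User $k$ sees a Gaussian channel.* Let $\hat\Theta^0$ and $\hat\Theta^1$ denote $\hat\Theta$ with $b_k$ set to 0 and to 1.

Suppose user $k$ sends $v$. Let $g$ be the complex conjugate of $h_k$, and put $Z'=Z+\sqrt\gamma\,vg^H$. Compare the true law of $(Z',g)$ with a second law, under which $Z'$ is standard Gaussian and $g=\sqrt\gamma\,Z'^Hv+g_0$. Relative to independent standard Gaussians, their log-densities are

$$2\sqrt\gamma\operatorname{Re}(v^HZ'g)-\gamma\|v\|^2\|g\|^2\qquad\text{and}\qquad2\sqrt\gamma\operatorname{Re}(v^HZ'g)-\gamma\|Z'^Hv\|^2 .$$

The divergence of the true law from the second is therefore $\gamma^2l\|v\|^4\le C/L$.

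Let $\mathcal O$ consist of $Y$ and the other users' indicators, codebooks, and fading coefficients. Under the second law, $\mathcal O$ and $Z'$ are the observation and noise of the channel with $b_k=0$, and $g=a+g_0$. Put $\hat a=\mathbb E[a|\mathcal O]$. By (14),

$$\mathbb E\,D\big(P_{g|\mathcal O}\,\|\,\mathcal{CN}(\hat a,\mathbf I)\big)=\operatorname{mmse}(a|\mathcal O)-I(a;a+g_0|\mathcal O)\le\Delta(1).$$

Now fix $c_k=c$ and apply Pinsker's inequality for each $v=c(w)$. Up to a small total variation distance, $\mathcal O$ is independent of $W_k$ and

$$g=\sqrt\gamma\;\mathbb E[Z'|\mathcal O]^Hc(W_k)+g_0 .$$

Given $\mathcal O$, this is equivalent to (2) with matrix $s\hat\Theta^0$. Apply (C1) and average over $c\sim\rho_k$. Both $|i_k-\mathbb EI_{\rho_k}(s\hat\Theta^0)|$ and $|e_k-\mathbb Ee_{\rho_k}(s\hat\Theta^0)|$ are then small.

*Step 3: One user barely changes $\hat\Theta$.* Set $b_k=1$, and put $\hat a^1=\mathbb E[a|\mathcal F_l]$ and $\hat a^0=\mathbb E[a|\mathcal F_l,W_k]$. Revealing $W_k$ is equivalent to removing user $k$. We may thus couple the two channels so that $\|\hat a^j\|^2=s\,v^H\hat\Theta^jv$ for $j=0,1$. By (14),

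$$t\operatorname{mmse}(a|\mathcal F_l,\sqrt t\,a+g_0)\le I(a;\sqrt t\,a+g_0|\mathcal F_l)\le\ln|\mathcal W|+t\operatorname{mmse}(a|\mathcal F_l,W_k).$$

It follows that

$$\mathbb E\|\hat a^0-\hat a^1\|^2=\operatorname{mmse}(a|\mathcal F_l)-\operatorname{mmse}(a|\mathcal F_l,W_k)\le\Delta(t)+t^{-1}\ln|\mathcal W|.$$

This is small for $t=\sqrt L$. Since $\hat\Theta=\hat\Theta^{b_k}$, the Cauchy–Schwarz inequality shows that $\mathbb E|v^H(\hat\Theta^0-\hat\Theta)v|$ is small.

*Step 4: $\hat\Theta$ is close to $\Theta_q$.* Let $j=\lceil\sqrt L\rceil$. For $l-j<i\le l+1$, let $\zeta_i$ be the conditional mean of $v^Hz_i$ given $\mathcal F_{l-j}$ and the data of antenna $i$. By orthogonality, $\mathbb E|v^H\hat z_i-\zeta_i|^2$ for $i\le l$ and $\mathbb E|v^H\hat z^+-\zeta_{l+1}|^2$ are at most

$$\Delta'=v^H(\bar\Theta_{l+1}-\bar\Theta_{l-j+1})v .$$

By telescoping, the mean of $\Delta'$ is at most $Cj/L$.

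Given $\mathcal F_{l-j}$ and $\mathbf W$, the later antennas are i.i.d. So the variables $|\zeta_i|^2$ are conditionally i.i.d., with some conditional mean $T$. Also $\mathbb E|\zeta_i|^4\le2\|v\|^4$. Their average $X$ over $l-j<i\le l$ thus satisfies $\mathbb E|X-T|\le C/\sqrt j$.

Next, $\mathbb E[|\zeta_{l+1}|^2\,|\,\mathcal F_l]=\mathbb E[T|\mathcal F_l]$. Because $X$ is $\mathcal F_l$-measurable, this is also within $C/\sqrt j$ of $X$ in mean. Consequently,

$$\mathbb E\Big|v^H\Theta_qv-\frac1j\sum_{l-j<i\le l}|v^H\hat z_i|^2\Big|\le C\big(j^{-1/2}+\sqrt{\Delta'}\big).$$

The matrix $\Theta_q$ is symmetric in the first $l$ antennas, so the same bound holds for every $j$-element subset of $[l]$. Averaging over subsets shows that $\mathbb E|v^H(\Theta_q-\hat\Theta)v|$ is small.

Finally, apply Steps 3 and 4 to the vectors $v=c(w)-c(w')$. The squared distances under $s\Theta_q$ are bounded, and $I_c$ and $e_c$ are bounded functions. By (C2), we may replace $\hat\Theta^0$ by $\Theta_q$ in the conclusion of Step 2. ∎

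### E. Completion of the proof

Let $l_1=\lfloor3L/2\rfloor$, and give $(\sigma,u,l)$ the uniform distribution on $[3/4,5/4]^2\times[l_1]$. Define

$$p_l=\Big(l,\frac{\sigma l}L,\frac ul\Big),\qquad p_l'=\Big(l,\frac{\sigma(l+1)}L,\frac ul\Big),\qquad q_l=\Big(l,\frac{\sigma(l+1)}L,\frac u{l+1}\Big).$$

Given $l$, the coordinates $(\tau,L\gamma)$ of $q_l$ are uniform on a rectangle of area $1/4$. For $l\ge\eta L$ and large $L$, this rectangle lies in $[0,2]\times[\eta,2/\eta]$. The values $l<\eta L$ contribute at most $C\eta$ to the mean of $\operatorname{err}(q_l)$. Since $\eta$ is arbitrary, Lemma 10 shows that this mean is $o(1)$.

Let $F^{\sigma,u}(\Theta)=\sigma\mu I_\rho(u\Theta)+\psi(\Theta)/n$. It is the potential of a rescaled ensemble, so its minimizers satisfy $\Theta\preceq\mathbf I$. From (18)–(20), concavity in $\gamma$, and the monotonicity of $i_k$, we get

$$\begin{aligned}
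f(p_{l+1})-f(q_l)&\ge-\mathbb E\ln\det\Theta_{q_l},\\
f(q_l)-f(p_l')&\ge\mathbb E\operatorname{tr}\Theta_{q_l}-n-n\operatorname{err}(q_l),\\
f(p_l')-f(p_l)&\ge\sigma\mu n\Big[\mathbb EI_\rho\big(\tfrac{ul}{l+1}\Theta_{q_l}\big)-\operatorname{err}(q_l)\Big].
\end{aligned}$$

Adding these and using (15) gives

$$f(p_{l+1})-f(p_l)\ge n\big[\mathbb EF^{\sigma,u}(\Theta_{q_l})-C\operatorname{err}(q_l)-C/l\big]. \tag{21}$$

Lemma 9 gives $f(p_{l_1+1})\le n(l_1+1)(\min F^{\sigma,u}+C/\sqrt L)$. Sum (21) over $l\in[l_1]$ and compare. The nonnegative quantity

$$G=\mathbb EF^{\sigma,u}(\Theta_{q_l})-\min F^{\sigma,u}$$

then has mean $o(1)$.

Fix $\beta\in(0,1/12)$ and consider the following two boxes.

| Box | $l/L$ | $\sigma$ | $u$ |
|---|---|---|---|
| Easy | $[1,1+\beta]$ | $[1-3\beta,1-2\beta]$ | $[1+2\beta,1+3\beta]$ |
| Hard | $[1-\beta,1]$ | $[1+2\beta,1+3\beta]$ | $[1-3\beta,1-2\beta]$ |

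Each box has probability bounded away from zero. So each contains a point where $G+\operatorname{err}(q_l)=o(1)$. Write $q$ for the corresponding channel.

By (15), $|F^{\sigma,u}-F_{\rho,\mu}|\le C\beta$ on $0\prec\Theta\preceq\mathbf I$. Hence $\Theta_q$ has expected gap at most $C\beta+o(1)$ for $F_{\rho,\mu}$. Moreover, (15) and (16) give

$$\Big|\frac1K\sum_{k\le K}e_k(q)-\mathbb Ee_\rho(\Theta_q)\Big|\le C\sqrt\beta+o(1).$$

In the easy box, $l\ge L$, $\tau\le1$, and $\gamma\ge1/L$ for large $L$. Thus $P_e\ge\frac1K\sum_{k\le K}e_k(q)$. Apply (5) to $\Theta_q$ and the greatest minimizer at density $(1-\delta)\mu$. With Jensen's inequality, this gives

$$P_e\ge r_\rho((1-\delta)\mu)-C\sqrt{\beta/\delta}-o(1).$$

In the hard box all three parameter inequalities are reversed. Applying (5) to the greatest minimizer at density $(1+\delta)\mu$ and to $\Theta_q$ gives

$$P_e\le r_\rho((1+\delta)\mu)+C\sqrt{\beta/\delta}+o(1).$$

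Choosing $\beta$ small proves (8).

Lemma 9 gives the upper bound in (9). For $\sigma,u\in[1-\beta,1]$ we have $f(L,1,1/L)\ge f(p_L)$. Summing (21) over $l<L$ and averaging over this square gives the lower bound $nL(\min F_{\rho,\mu}-C\beta-o(1))$. ∎

## Appendix C: Proof of Theorem 6

We use the following known result. It is [18, Th. 1] with posterior-mean denoisers, and it also follows from [28] on separating real and imaginary parts.

**Lemma 11 (State evolution).** *Fix $n$ and a finitely supported ensemble $\rho$. Let $L\to\infty$ and $K/(nL)\to\mu$, and let the empirical law of the codebooks, all from the support of $\rho$, tend to $\rho$. Put $A=H/\sqrt L$, $\Theta^{(0)}=0$, and $R^{(0)}=0$. Let the columns of $\hat C^{(0)}$ be the prior means of the codewords. For $t\ge1$, set*

$$\begin{aligned}
\Theta^{(t)}&=\big(\mathbf I+\mu nV_\rho(\Theta^{(t-1)})\big)^{-1},\\
R^{(t)}&=Y-\hat C^{(t-1)}A+\mu nV_\rho(\Theta^{(t-1)})\Theta^{(t-1)}R^{(t-1)},\\
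U^{(t)}&=\hat C^{(t-1)}+R^{(t)}A^H.
\end{aligned}$$

*Column $k$ of $\hat C^{(t)}$ is the posterior mean of $c_k(W)$ given that $c_k(W)+(\Theta^{(t)})^{-1/2}z$ equals column $u_k^{(t)}$ of $U^{(t)}$. Then, for each fixed $t$, the empirical law of $(c_k,W_k,u_k^{(t)})$ converges weakly in probability to the law of $(c,W,c(W)+(\Theta^{(t)})^{-1/2}z)$ with $c\sim\rho$.*

With a fixed tie-breaking order, the Bayes rule for (2) is continuous almost everywhere. Applying it to $u_k^{(t)}$ therefore gives $P_e\to e_\rho(\Theta^{(t)})$.

### A. The coupled ensemble

Take $\mu_1>\mu$, a finitely supported $\rho$ on $\mathcal C_d(E)$, and a window length $w$. Choose $B$ with $\mu(B+w-1)/B\le\mu_1$. Use $B+w-1$ slots of length $d$, numbered from zero.

A user's codebook is specified by $c\sim\rho$, a uniform position $a\in\{0,\dots,B-1\}$, and independent uniform signs $\xi_0,\dots,\xi_{w-1}$. The user sends $\xi_jc(W)/\sqrt w$ in slot $a+j$.

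The signs make the state evolution block diagonal, with blocks $\Theta_b$. A user at position $a$ sees the channel (2) with matrix $\bar\Theta_a=\frac1w\sum_{j=0}^{w-1}\Theta_{a+j}$. The recursion is

$$\Theta_b\leftarrow\Big(\mathbf I+\frac1w\sum_{a=b-w+1}^bT_a\Big)^{-1}. \tag{22}$$

Here $T_a\preceq T(\bar\Theta_a)$ for $0\le a<B$, where $T(\cdot)=\mu_1d\,V_\rho(\cdot)$, and $T_a=0$ otherwise.

Let $\Theta_*=\Theta_{\rho,\mu_1}$. For comparison, run (22) on all $b\in\mathbb Z$, starting from zero, with $T_a=T(\bar\Theta_a)$ for $a\ge0$ and $T_a=T(\Theta_*)$ for $a<0$. Since $T$ is nonincreasing, induction shows that the comparison iterates:

- lie below the true iterates on the actual slots;
- increase with the iteration number;
- are at most $\Theta_*$ and are nonincreasing in $b$.

They converge to a fixed point, again written $(\Theta_b)$. It equals $\Theta_*$ for $b<0$ and decreases to some $\Theta_\infty\succ0$ as $b\to\infty$. After sufficiently many iterations, the limiting AMP error is thus at most $e_\rho(\Theta_\infty)+\delta/4$.

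### B. The gap of $\Theta_\infty$

Put $D_a=\bar\Theta_{a-1}-\bar\Theta_a$, so that $0\preceq D_a\preceq\mathbf I/w$. The convexity of $\psi$ and the fixed-point equation give

$$\psi(\Theta_\infty)-\psi(\Theta_*)\le\sum_b\operatorname{tr}\big[(\Theta_b^{-1}-\mathbf I)(\Theta_{b-1}-\Theta_b)\big]=\sum_a\operatorname{tr}[T_aD_a]\le\sum_a\operatorname{tr}[T(\bar\Theta_a)D_a].$$

By (15),

$$\sum_a\operatorname{tr}[T(\bar\Theta_{a-1})D_a]\le\mu_1d\,[I_\rho(\Theta_*)-I_\rho(\Theta_\infty)].$$

The differences $T(\bar\Theta_a)-T(\bar\Theta_{a-1})$ are positive semidefinite and telescope. So the remaining part of the sum is at most $\mu_1dE/w$. Hence $\Theta_\infty$ has gap at most $\mu_1E/w$ for $F_{\rho,\mu_1}$.

### C. Choice of parameters

By (6) and (7), there are $\mu_2>\mu_1>\mu$, a length $d$, and an ensemble $\rho_0$ with $r_{\rho_0}(\mu_2)\le\mathcal P_\infty(\mu,E)+\delta/2$.

By compactness and (C2), we can quantize $\rho_0$ to a finitely supported $\rho$ so that the potential at $\mu_2$ and the loss change by at most $\eta$ on $0\prec\Theta\preceq\mathbf I$. Then $\Theta_{\rho_0,\mu_2}$ has gap at most $2\eta$ for $F_{\rho,\mu_2}$. By (5),

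$$e_\rho(\Theta_\infty)\le r_{\rho_0}(\mu_2)+\eta+\sqrt{\frac{2\eta+\mu_1E/w}{2(\mu_2-\mu_1)}}.$$

For small $\eta$ and large $w$, the last two terms total at most $\delta/4$.

The coupled length $n'=(B+w-1)d$ and the number of iterations are now constants. Divide the block into $\lfloor n/n'\rfloor$ segments and share the users evenly among them. Each segment has $(\mu+o(1))n'L$ users, to whom we assign codebooks in the proportions of the coupled ensemble. Decoding one segment takes $O(L^2)$ operations, and there are $O(K/L)$ segments. ∎

## Appendix D: Proof of Theorem 7

Put $E=s/(1-\mu m(s))$. We prove that $\mathcal P_n(\mu,E)=\varepsilon(s)$ for small $\mu$, uniformly for $s$ in a compact neighborhood of $S$. This implies (12), because $E$ is continuous in $s$ and $\varepsilon'<0$. The converse part holds for every $n$.

### A. Achievability

Let $\rho$ be the law of a Haar-rotated simplex of energy $E$, which fits in $\mathbb C^n$ when $2n\ge M-1$. By invariance, $\Theta_{\rho,\mu}=\theta\mathbf I$. By (4), $t=\theta E$ solves $t+\mu Em(t)=E$.

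The function $m$ is smooth. It is at most $(M-1)/2$, as one sees by projecting the output on the real span of the simplex. For small $\mu$, all solutions thus lie in $[E/2,E]$, where the left side is strictly increasing. Hence $t=s$ and $r_\rho(\mu)=\varepsilon(s)$.

### B. Constellations near the simplex

The weak simplex theorem with its equality case ([23], [24, Th. 3(b)]) states the following. Any $M$ equiprobable codewords of energy at most $E$, in any dimension, have error probability at least $\varepsilon(E)$. Equality holds only for the centered regular simplex of energy $E$.

Let $\Pi=\mathbf I-\mathbf 1\mathbf 1^T/M$. Describe a constellation by its centered real Gram matrix $T$. The unit regular simplex is $U_0=\frac M{M-1}\Pi$.

Near a positive multiple of $U_0$, write $T=tU$, where $t$ is the squared circumradius. The shapes $U$ of unit circumradius form a smooth permutation-invariant manifold $\mathcal U$. For $U$ near $U_0$, the circumcenter has positive barycentric coordinates $p$.

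**Lemma 12.** *For $t$ in a compact subset of $(0,\infty)$, there is $\kappa>0$ such that $e(tU)\ge\varepsilon(t)+\kappa\|U-U_0\|_F^2$ for all $U\in\mathcal U$ near $U_0$.*

This is a quantitative form of the local optimality studied in [29].

*Proof:* Let $\Gamma$ be the Gram matrix of $U$ about its circumcenter, and put $\Delta=\frac{M-1}M\Gamma-\Pi$. This matrix has zero diagonal and tends to zero as $U\to U_0$. Also $\|U-U_0\|_F\le2\|\Delta\|_F$.

The maximum-likelihood success probability is $M^{-1}\mathbb E\exp(\sqrt{2t}\max_w\xi'_w-t)$ with $\xi'\sim\mathcal N(0,\Gamma)$. As in [23], add a common independent Gaussian of variance $1/(M-1)$ to all coordinates. With $b^2=2tM/(M-1)$ and $\xi\sim\mathcal N(0,\mathbf I+\Delta)$, we obtain

$$1-e(tU)=\frac{\exp(-b^2/2)}M\int b\exp(bx)\,\mathbb P[\max_w\xi_w>x]\,dx. \tag{23}$$

This is smooth in $(b,\Delta)$ and can be differentiated under the integral.

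By the Gaussian heat equation, the Taylor expansion of $\mathbb P[\max_w\xi_w\le x]$ is found by applying $\exp(\frac12\sum\Delta_{ij}\partial_i\partial_j)$ to $\prod_i\Phi(x_i)$ at $x_i=x$. Put $h=\Phi'/\Phi$. Sort pairs of index pairs by whether they share two, one, or no indices. To second order, this gives

$$\Phi^M\Big[1+\tfrac12h^2\big(\mathbf 1^T\Delta\mathbf 1+h'\|\Delta\mathbf 1\|^2\big)+\tfrac14h'^2\|\Delta\|_F^2+\tfrac18h^4(\mathbf 1^T\Delta\mathbf 1)^2\Big].$$

Here $h'>-1$, since $1+h'(x)$ is the variance of a standard normal variable conditioned to be at most $x$. Also, $\Pi+\Delta\succeq0$ implies $\|\Delta\mathbf 1\|^2\le(1+\|\Delta\|)\mathbf 1^T\Delta\mathbf 1$. The first parenthesis is therefore at least $-O(\|\Delta\|_F^3)$.

Substituting in (23) gives $e(tU)-\varepsilon(t)\ge\kappa'\|\Delta\|_F^2-O(\|\Delta\|_F^3)$ with $\kappa'>0$. ∎

Let $Q(T)$ be the expected posterior covariance of the indicator vector of the message, and let $\Sigma=\operatorname{diag}(p)-pp^T$. Both matrices annihilate $\mathbf 1$, are positive definite on $\mathbf 1^\perp$, and depend smoothly on $T$. Define

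$$m(T)=\operatorname{tr}(TQ),\qquad\chi(T)=\operatorname{tr}(\Sigma^{1/2}TQ^{1/2}).$$

The first is the minimum mean-square error of the constellation. At $U_0$, both $Q$ and $\Sigma=\Pi/M$ are multiples of $\Pi$. So $m(tU_0)=m(t)$ and $\chi(tU_0)^2=t\,m(t)$.

Both functions are permutation invariant, so their gradients along $\mathcal U$ at $U_0$ are invariant tangent vectors. An invariant centered matrix is a multiple of $U_0$, and $U_0$ is not tangent to $\mathcal U$. The gradients therefore vanish. With $x=\|U-U_0\|_F^2$ small, we obtain

$$m(tU)\ge(1-Cx)\,m(t),\qquad\chi(tU)^2\ge(1-Cx)\,t\,m(t). \tag{24}$$

### C. Converse

Take any ensemble $\rho$, and put $\Theta=\Theta_{\rho,\mu}$. By (4), $N:=\mathbf I-\Theta=\mu n\Theta V_\rho$, and these matrices commute. Let $N^+$ be the pseudoinverse of $N$, and define

$$\operatorname{cost}(c)=\operatorname{tr}(N^+\Theta V_c)\ge0.$$

Then

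$$\mu\int\operatorname{cost}(c)\,d\rho=\frac{\operatorname{rank}N}n\le1. \tag{25}$$

View $c$ as an $n\times M$ matrix and let $T=\Pi\operatorname{Re}(c^H\Theta c)\Pi$. Then $V_c=cQc^H$, and its range lies in that of $N$ for $\rho$-almost every $c$. The identity $\frac\theta{1-\theta}=\theta+\frac{\theta^2}{1-\theta}$ gives

$$\operatorname{cost}(c)=m(T)+\|X\|_F^2,\qquad X=(N^+)^{1/2}\Theta cQ^{1/2}.$$

Suppose $T=tU$ is near $EU_0$, and put $X'=N^{1/2}c\,\Sigma^{1/2}$. We have

$$\operatorname{Re}\operatorname{tr}(X'^HX)=\chi(T)>0,\qquad\|X'\|_F^2=\operatorname{tr}(c\Sigma c^H)-\operatorname{tr}(\Sigma T)\le E-t.$$

The Cauchy–Schwarz inequality and (24) show that $t<E$ and

$$\operatorname{cost}(c)\ge m(T)+\frac{\chi(T)^2}{E-t}\ge(1-Cx)D(t),\qquad D(t):=\frac{E\,m(t)}{E-t}. \tag{26}$$

Near $t=E$, the ratio $-\varepsilon'(t)/D'(t)$ is $(E-t)^2$ times a smooth positive function. So there is $\eta>0$, independent of $\mu$, such that on $[E-\eta,E)$ we have $D'>0$ and this ratio is decreasing.

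For small $\mu$, this interval contains $s$, and $D(s)=1/\mu$. Put $\lambda=-\varepsilon'(s)/D'(s)=O(\mu^2)$. Then $\varepsilon+\lambda D$ is minimized on the interval at $s$, with value

$$\Lambda=\varepsilon(s)+\lambda/\mu=\varepsilon(E)+O(\mu).$$

We claim that, for small $\mu$ and almost every $c$,

$$e_c(\Theta)+\lambda\operatorname{cost}(c)\ge\Lambda. \tag{27}$$

Fix a neighborhood of $EU_0$, of size independent of $\mu$, in which $t\ge E-\eta$, $Cx\le1/2$, and Lemma 12 and (26) apply. There are three cases.

- *$T$ is outside the neighborhood.* The constellation $\Theta^{1/2}c$ has energy at most $E$. By compactness and the weak simplex theorem, $e(T)$ exceeds $\varepsilon(E)$ by a positive constant. This gives (27).
- *$T$ is inside and $\lambda D(t)\le\kappa/C$.* The left side of (27) is at least $\varepsilon(t)+\kappa x+(1-Cx)\lambda D(t)\ge\varepsilon(t)+\lambda D(t)\ge\Lambda$.
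- *$T$ is inside and $\lambda D(t)>\kappa/C$.* The left side is at least $\varepsilon(E)+\kappa/(2C)\ge\Lambda$.

Integrating (27) and using (25) gives $r_\rho(\mu)\ge\varepsilon(s)$. ∎

## Appendix E: Proof of Theorem 8

### A. Achievability

Fix $0<\alpha<M\epsilon/(M-1)$. Let $\rho$ choose the zero codebook with probability $\alpha$, and otherwise a Haar-rotated $M$-ary phase-shift keying constellation of energy $E$. Then $\Theta_{\rho,\mu}=\theta\mathbf I$, and

$$-1-\ln\theta\le F_{\rho,\mu}(\theta\mathbf I)\le F_{\rho,\mu}(\mathbf I)\le\mu(1-\alpha)\ln M.$$

With $E=AM^{(1-\alpha)\mu}$, the effective energy $\theta E$ is at least $A/\mathrm e$. For a large constant $A$, independent of $\mu$ and $n$, we thus have $r_\rho(\mu)\le\epsilon$. Letting $\alpha\uparrow M\epsilon/(M-1)$ gives the upper bound in (13).

### B. Converse

We first show that for each $\delta>0$ there is $C_\delta$ such that every $M$-point constellation satisfies

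$$\mathcal I(T)\ge\Big(1-\frac M{M-1}e(T)\Big)\ln M-\delta-C_\delta\,m(T). \tag{28}$$

If this fails, there is a sequence with $m(T)\to0$ that violates (28) even without its last term.

Reveal to the receiver an unordered pair consisting of the true message and a uniformly chosen other message. This shows that $m(T)$ is at least $\binom M2^{-1}$ times the minimum mean-square error of any two-point subconstellation. Along a subsequence, every pairwise distance therefore tends to zero or to infinity.

The points then form $j$ clusters, of sizes $n_1,\dots,n_j$. In the limit, the receiver identifies the cluster and learns nothing within it. Thus $e(T)\to1-j/M$ and

$$\mathcal I(T)\to\ln M-\frac1M\sum_in_i\ln n_i\ge\frac{j-1}{M-1}\ln M.$$

The inequality uses $x\ln x\le(x-1)\frac{M\ln M}{M-1}$ on $[1,M]$. Since $1-\frac M{M-1}(1-\frac jM)=\frac{j-1}{M-1}$, we have a contradiction, and (28) holds.

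Now let $\Theta=\Theta_{\rho,\mu}$ for any ensemble $\rho$. By (4), the mean of $m(T)$ is $\operatorname{tr}(\Theta V_\rho)\le1/\mu$. By (15),

$$\mu I_\rho(\Theta)\le F_{\rho,\mu}\Big(\frac{\mathbf I}{1+\mu E}\Big)\le\ln(1+\mu E).$$

Averaging (28) over $\rho$ gives

$$\frac{\ln(1+\mu E)}\mu\ge\Big(1-\frac M{M-1}r_\rho(\mu)\Big)\ln M-\delta-\frac{C_\delta}\mu .$$

If $\mathcal P_n(\mu,E)\le\epsilon$, we may replace $r_\rho(\mu)$ by $\epsilon$. Letting $\mu\to\infty$ and then $\delta\to0$ proves (13). ∎
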